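\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Sharpness of the Mockenhaupt-Mitsis-Bak-Seeger Restriction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Hambrook and {\L}aba that the general $L^2$ Fourier restriction theorem is sharp on $\RR^d$. The example is an explicit sum of bump functions placed on lattices, and it works in every dimension and for all admissible values of the parameters.
\end{abstract}

\section{Introduction}

For a finite Borel measure $\mu$ on $\RR^d$ and $f \in L^1(\mu)$, we write
$$
\widehat{f d\mu}(\xi) = \int e^{-2\pi i x \cdot \xi} f(x)\, d\mu(x) \qquad \forall \xi \in \RR^d,
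$$
and we abbreviate this to $\widehat{\mu}(\xi)$ when $f=1$. By $X \lesssim Y$ or $Y \gtrsim X$ we mean that $X \leq CY$ for a constant $C>0$, and $X \approx Y$ indicates bounds in both directions. Lebesgue measure is denoted by $\lambda$, and $\|\cdot\|_p$ is the norm of $L^p(\lambda)$.

Mockenhaupt \cite{mock} and Mitsis \cite{mit} extended the Stein-Tomas theorem from the sphere to general measures. With the endpoint supplied by Bak and Seeger \cite{BS}, their result reads as follows.

\begin{thm}\label{MMBS}
Let $\alpha,\beta \in (0,d)$ and put $p_* = (4d-4\alpha+2\beta)/\beta$. If a finite Borel measure $\mu$ on $\RR^d$ obeys
\begin{align}
\label{A}
\mu(B(x,r)) &\lesssim r^{\alpha} \quad \forall x \in \RR^d,\ r > 0, \\
\label{B}
|\widehat{\mu}(\xi)| &\lesssim (1+|\xi|)^{-\beta/2} \quad \forall \xi \in \RR^d,
\end{align}
then, for every $p \geq p_*$,
\begin{align}\label{R}
\| \widehat{f d\mu} \|_{p} \lesssim \| f \|_{L^2(\mu)} \qquad \forall f \in L^2(\mu).
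\end{align}
\end{thm}

When $\alpha=\beta=d-1$, Knapp's example of a small spherical cap shows that $p_*$ cannot be lowered. For $d=1$ and $\beta \leq \alpha$, the same conclusion comes from the work of Hambrook and {\L}aba \cite{HL13} and its refinement by Chen \cite{chen}. Their measures live on random Cantor sets into which multi-scale arithmetic progressions have been inserted. Hambrook and {\L}aba \cite{HL16} then treated $d \geq 2$ and $d-1<\beta\leq\alpha<d$. They rotated Chen's measure about the origin, obtained \eqref{B} from a theorem of Gatesoupe, and disproved \eqref{R} by combining Knapp's example with a count of solutions to additive equations.

Later examples come from Diophantine approximation. Fraser, Hambrook and Ryou \cite{FHR1} and Li and Liu \cite{LL} covered the range $\beta \leq 2\alpha$ on the line. Fraser, Hambrook and Ryou \cite{FHR2} then covered this range in all dimensions, using prime ideals in a number field of degree $d$. For prescribed $\alpha$ and $\beta$, the measure in \cite{FHR2} depends on the exponent $p<p_*$.

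We prove the following statement from first principles.

\begin{thm}\label{main-thm}
Let $d \geq 1$, and let $\alpha,\beta \in (0,d)$ with $\beta \leq 2\alpha$. There are a compactly supported probability measure $\nu$ on $\RR^d$ obeying \eqref{A} and \eqref{B}, and functions $f_l \in L^2(\nu)$, such that
$$
\lim_{l \to \infty} \frac{\| \widehat{f_l d\nu} \|_{p}}{\| f_l \|_{L^2(\nu)}} = \infty
\qquad \forall\, 0< p < (4d-4\alpha+2\beta)/\beta.
$$
Thus \eqref{R} fails for $\nu$ at every $p<p_*$.
\end{thm}

The main theorem of \cite{HL16} is the case $d\geq 2$, $d-1<\beta\leq\alpha<d$. The assumption $\beta \leq 2\alpha$ cannot be dropped. Indeed, \eqref{B} implies \eqref{A} with exponent $\beta/2$ (see \cite{mit}), so for $\beta>2\alpha$ Theorem \ref{MMBS} itself gives \eqref{R} for some $p<p_*$.

In the fractal constructions above, an arithmetically structured piece sits inside a random or number-theoretic measure, and much of the effort goes into finding the cancellation that gives \eqref{B} for the whole. Our observation is that the surrounding measure can be omitted. At scale $\delta$, the structured piece only needs to have mass about $\delta^{\beta/2}$. Its Fourier transform then obeys \eqref{B} for $|\xi| \leq \delta^{-1}$ by the triangle inequality, and for $|\xi| > \delta^{-1}$ by smoothness at scale $\delta$. We take one such piece for each dyadic $\delta$ and add them. Since \eqref{A} and \eqref{B} are preserved by summation with summable weights, the different scales never have to be compared.

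The other ingredients are known. Testing \eqref{R} on neighborhoods of arithmetic progressions is the idea of \cite{HL13}. Lemma \ref{lower} is the usual Knapp-type interference calculation for a thickened lattice, and the same mechanism causes the failure of \eqref{R} in \cite{FHR1}, \cite{FHR2}, \cite{LL}. Merging a sequence of examples into one by a weighted sum is the classical condensation of singularities.

Sections \ref{sec-numbers}--\ref{sec-div} contain the complete proof of Theorem \ref{main-thm} and use none of the results cited above. In its simplest form, our measure is absolutely continuous, whereas the measure of \cite{HL16} has support of Hausdorff dimension $\alpha$. That property is not part of the theorem, but Section \ref{sec-supp} shows that it can be recovered by replacing the bump function with a known Salem measure.

\section{The numbers $\delta$, $s$, $t$ and the sets $P_l$}\label{sec-numbers}

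For each integer $l \geq 1$, define three lengths
$$
\delta = 2^{-l}, \qquad s = \delta^{\alpha/d}, \qquad t = \delta^{\beta/(2d)}.
$$
We suppress their dependence on $l$. Implied constants will never depend on $l$. Since $\beta/2 \leq \alpha < d$, we have
$$
\delta \leq s \leq t \leq 1.
$$
Let
$$
P_l = s\ZZ^d \cap [0,t]^d,
$$
so that $|P_l| = (\lfloor t/s \rfloor + 1)^d \approx (t/s)^d$.

\section{The measures $\mu$, $\nu_l$, and $\nu$}\label{sec-nu}

Fix a probability measure $\mu$ supported in $[0,1]^d$ that obeys \eqref{A} and \eqref{B}. For Theorem \ref{main-thm} it suffices to take $d\mu = \phi\, dx$, where $\phi \geq 0$ is a smooth function supported in $[0,1]^d$ with integral $1$. Then \eqref{A} holds because $\mu(B(x,r)) \lesssim \min(r^d,1) \leq r^\alpha$, and \eqref{B} holds because $\widehat{\mu}$ is a Schwartz function.

Let $\mu_{a,\delta}$ be the image of $\mu$ under the map $y \mapsto a + \delta y$, and set
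$$
\nu_l = \delta^{\alpha} \sum_{a \in P_l} \mu_{a,\delta}.
$$
Then
\begin{equation}\label{support}
\supp(\nu_l) \subseteq P_l + [0,\delta]^d \subseteq [0,2t]^d.
\end{equation}
As $\delta^\alpha = s^d$, the total mass of $\nu_l$ is
\begin{equation}\label{mass}
m_l = s^d |P_l| \approx t^d = \delta^{\beta/2}.
\end{equation}
Finally, set
$$
\nu = c \sum_{l=1}^{\infty} l^{-2} \nu_l,
$$
where $c = (\sum_l l^{-2} m_l)^{-1}$. This is a probability measure supported in $[0,2]^d$. Because $\sum_l l^{-2}<\infty$, it will obey \eqref{A} and \eqref{B} once we check that the $\nu_l$ do so uniformly in $l$.

\section{The ball condition for $\nu_l$}\label{sec-ball}

Since $\delta \leq s$, a ball $B(x,r)$ meets at most $(3+2r/s)^d$ of the cubes $a+[0,\delta]^d$, $a \in P_l$. By \eqref{A} for $\mu$, we have $\mu_{a,\delta}(B(x,r)) \lesssim \min(1,(r/\delta)^\alpha)$ for each $a$. Hence
$$
\nu_l(B(x,r)) \lesssim (1+r/s)^d \min(\delta^\alpha, r^\alpha).
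$$
For $r \leq s$, the right side is $\lesssim r^\alpha$. For $s< r \leq 1$, it is $\lesssim (r/s)^d \delta^\alpha = r^d \leq r^\alpha$. For $r>1$, we simply use $\nu_l(B(x,r)) \leq m_l \lesssim 1 \leq r^\alpha$. This proves \eqref{A}.

\section{The Fourier decay of $\nu_l$}\label{sec-decay}

We have $|\widehat{\mu_{a,\delta}}(\xi)| = |\widehat{\mu}(\delta\xi)|$. The triangle inequality, \eqref{mass}, and \eqref{B} for $\mu$ therefore give
$$
|\widehat{\nu_l}(\xi)| \leq m_l |\widehat{\mu}(\delta \xi)|
\lesssim \delta^{\beta/2} (1+\delta|\xi|)^{-\beta/2}
= (\delta^{-1} + |\xi|)^{-\beta/2}
\leq (1+|\xi|)^{-\beta/2}.
$$
This proves \eqref{B}.

\section{A lower bound on $\|\widehat{\nu_l}\|_p$}\label{sec-lower}

\begin{lemma}\label{lower}
For each $0<p<\infty$, we have $\|\widehat{\nu_l}\|_p \gtrsim m_l\, \delta^{-(d-\alpha+\beta/2)/p}$.
\end{lemma}

\begin{proof}
Put $\eta = 1/(18d)$ and
$$
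Q_l = s^{-1}\ZZ^d \cap [0,\eta/\delta]^d, \qquad \Omega_l = Q_l + [0,\eta/t]^d.
$$
The set $\Omega_l$ is a union of $|Q_l| \geq (\eta s/\delta)^d$ cubes, which are disjoint because $\eta/t < 1/s$. Thus
$$
\lambda(\Omega_l) \geq (\eta s/\delta)^d (\eta/t)^d = \eta^{2d}\, \delta^{-(d-\alpha+\beta/2)}.
$$

Let $x \in \supp(\nu_l)$ and $\xi \in \Omega_l$. Using \eqref{support}, write $x = a+u$ and $\xi = b+v$ with $a \in P_l$, $u \in [0,\delta]^d$, $b \in Q_l$, $v \in [0,\eta/t]^d$. Then
$$
x \cdot \xi = a \cdot b + u \cdot b + x \cdot v.
$$
The first term is an integer, the second lies in $[0,d\eta]$, and the third lies in $[0,2d\eta]$ because $x\in[0,2t]^d$. So $x \cdot \xi$ is within $3d\eta = 1/6$ of an integer, and
$$
|\widehat{\nu_l}(\xi)| \geq \int \cos(2\pi x \cdot \xi)\, d\nu_l(x) \geq \tfrac{1}{2} m_l \qquad \forall \xi \in \Omega_l.
$$
It follows that $\|\widehat{\nu_l}\|_p \geq \frac12 m_l \lambda(\Omega_l)^{1/p}$, which gives the lemma.
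\end{proof}

\section{The functions $f_l$ and the divergence of $\|\widehat{f_l d\nu}\|_p / \|f_l\|_{L^2(\nu)}$}\label{sec-div}

Since $\nu_l \leq c^{-1} l^2 \nu$, the Radon-Nikodym derivative $f_l = d\nu_l/d\nu$ exists and can be chosen with $0 \leq f_l \leq c^{-1} l^2$. Consequently,
$$
\widehat{f_l d\nu} = \widehat{\nu_l}
\qquad \text{and} \qquad
0<\|f_l\|_{L^2(\nu)}^2 = \int f_l \, d\nu_l \leq c^{-1} l^2 m_l.
$$
Note that $d-\alpha+\beta/2 = \beta p_*/4$. By Lemma \ref{lower} and \eqref{mass},
$$
\frac{\| \widehat{f_l d\nu} \|_{p}}{\| f_l \|_{L^2(\nu)}}
\gtrsim l^{-1} m_l^{1/2}\, \delta^{-\beta p_*/(4p)}
\approx l^{-1}\, 2^{\,l (\beta/4)(p_*/p - 1)}.
$$
The right side tends to infinity whenever $0<p<p_*$. Neither $\nu$ nor $f_l$ depends on $p$, so Theorem \ref{main-thm} is proved. \qed

\section{The support of $\nu$}\label{sec-supp}

This section is a supplement and is not needed for Theorem \ref{main-thm}. It uses the following result of Chen and Seeger \cite[Theorem C, with $\psi \equiv 1$ and $n=1$]{CS}, which builds on work of K\"orner.

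\begin{thm}\label{salem}
For every $d \geq 1$ and $0<\gamma<d$, some Borel probability measure on $\RR^d$ has compact support of Hausdorff dimension $\gamma$ and obeys \eqref{A} and \eqref{B} with $\gamma$ in place of both $\alpha$ and $\beta$.
\end{thm}

\begin{cor}
In Theorem \ref{main-thm}, one may also require that $\supp(\nu)$ have Hausdorff dimension $\max(\alpha,\beta)$.
\end{cor}

\begin{proof}
Take the measure of Theorem \ref{salem} with $\gamma = \max(\alpha,\beta)$, and move it into $[0,1]^d$ by a dilation and a translation. It obeys \eqref{A} and \eqref{B} with the given exponents $\alpha,\beta\leq\gamma$, so it can serve as $\mu$ in Section \ref{sec-nu}. By \eqref{support}, the compact sets $\supp(\nu_l)$ shrink to the origin, and so
$$
\supp(\nu) = \{0\} \cup \bigcup_{l=1}^{\infty} \bigcup_{a \in P_l} \left(a + 2^{-l} \supp(\mu)\right).
$$
Apart from one point, this is a countable union of similar copies of $\supp(\mu)$. Its Hausdorff dimension is therefore $\gamma$.
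\end{proof}

\end{document}
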